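# Finite-gap Solutions of the Vortex Filament Equation: Knot Types Carried by Spectral Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spectral curve *carries* a knot type if all finite-gap vortex filaments with that spectral curve are closed, embedded and of that type. We prove that the carried knot types are closed under cabling with arbitrary slope, so they include every iterated torus knot. They are also closed under a wider class of satellite operations given by sums of epicycles. Near multiply-covered circles we give an asymptotically sharp inequality that decides whether a spectral curve carries a knot. It yields infinitely many hyperbolic knots in genus two. Our main tool enforces the closure conditions, without changing the knot type, by bringing in branch points from infinity in directions given by zeros of Legendre polynomials.

## 1. Introduction

This paper asks which knot types can be read off from the spectrum of a closed solution of the Vortex Filament Equation (VFE)

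$$\gamma_t=\gamma_x\times\gamma_{xx},\tag{1}$$

where $x$ is arclength. Hasimoto's map [Ha] relates (1) to the focusing nonlinear Schrödinger equation, and each finite-gap solution has a hyperelliptic spectral curve. Fix a spectral curve of genus $g$ and a reconstruction point. Up to rigid motions, the corresponding filaments form a $g$-dimensional torus, parametrized by the divisor.

We say that the spectral curve *carries* a knot type if every filament in this torus is closed, embedded and of that type. The knot type is then determined by the spectrum, and every flow of the VFE hierarchy preserves it for all time.

**Earlier work.** Keener [Ke] found torus knots near multiply-covered circles. Ivey and Singer [IS] showed that the knots arising in genus one are exactly the torus knots. Closed finite-gap curves are dense among closed curves [Gr, KK], so every knot type occurs at some point of some torus, but this says nothing about the rest of that torus.

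The closest result is the Cabling Theorem of Calini and Ivey [CI]. Starting from the $N$-times covered circle, they open real double points labelled by integers $m_1,\dots,m_K$, and obtain iterated cable knots whose type is constant in time. Their theorem has three limitations.

- It requires $|m_i|>N$, which excludes a range of slopes. For example, the $(2,3)$-cable on the right-handed trefoil would need $N=4$ and $|m_2|=3$.
- Each gap must be smaller than the previous one by an unspecified factor.
- It produces only cable knots.

**Results.** We remove all three limitations, and our statements hold for every divisor. Cables and satellites refer to the Seifert framing.

**Cabling Theorem.** *If a knot type is carried in genus $g$, then every $(p,q)$-cable on it is carried in genus at most $g+2$. Every knot obtained from the unknot by $K\ge1$ cablings is carried in genus at most $2K-1$.*

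For small gaps of arbitrary relative size, each gap contributes an explicit ellipse to the separation between two strands. A simplified form of Theorem 5.3 and Corollary 5.4 is the following.

**Dominance Theorem.** *Near a multiply-covered circle, the spectral curve carries a knot exactly when, for each pair of strands, one ellipse contains the sum of the others, up to a relative error that vanishes with the gaps. Infinitely many hyperbolic knots are carried in genus two.*

Theorem 5.5 extends these non-cable patterns to satellites of any carried knot.

Section 2 describes the isospectral flows and the closure conditions. Section 3 studies a distant pair of branch points, and Section 4 uses it to prove the Cabling Theorem. Section 5 treats small gaps. Two standard facts are proved in the Appendix.

Several ideas have precedents. We use polynomial Killing fields as in [CKPP]. Raising the genus one handle at a time is familiar from constant mean curvature tori [EKT]. Jerrard and Smets [JS] observed that fine helical oscillations change the effective speed of a filament, and Theorem 4.1 exploits the analogous effect for higher flows. Our dominance condition is a version of Purbhoo's lopsidedness [Pu]; compare the amplitude bounds in [BT].

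## 2. Isospectral Flows

### 2.1. Polynomial Killing Fields

Let $R$ be a real polynomial of degree $2n$, positive on the real line and with simple roots. Enclose each conjugate pair of roots in a smooth Jordan domain $U_j$, symmetric about the real axis, so that the closures are disjoint and omit $0$. Let $C_j=\partial U_j$, oriented counterclockwise. Outside these domains fix a branch $\zeta=z\lambda^n+\cdots$ of $\sqrt R$; the coefficient $z$ is real. For nearby $R$ we keep the domains and continue the branch. Put

$$\mathcal F(R)=\{X=X_0+X_1\lambda+\dots+X_n\lambda^n:\ X_i\in\mathbb R^3,\ X\cdot X=R\},\qquad T=X_n/z .$$

The vector $T$ has unit length, and $\mathcal F(R)$ is nonempty, compact and connected (Lemma 6.2).

Each real linear functional $\ell$ on polynomials of degree at most $n$ defines a flow on pairs $(\gamma,X)\in\mathbb R^3\times\mathcal F(R)$:

$$\dot\gamma=\ell(X),\qquad \dot X(\lambda)=\ell_s\Big[\frac{\lambda s}{s-\lambda}\,X(s)\times X(\lambda)\Big].\tag{2}$$

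Here $\ell_s$ acts on the bracket as a polynomial in $s$. These flows commute (Lemma 6.1).

Let $\tau_i$ be the functional that extracts the coefficient of $\lambda^i$. The flow of $\tau_n/z$ is

$$\gamma_x=T,\qquad X_x=\lambda\,T\times X.\tag{3}$$

Thus $X$ is a polynomial Killing field, and $\gamma$ is a finite-gap filament with spectral curve $\zeta^2=R$ of genus $n-1$ and reconstruction point $\lambda=0$. The quotient $\mathcal F(R)/SO(3)$ is the isospectral torus [Pr, CKPP].

Equation (3) gives $zT_x=T\times X_{n-1}$, and $T\cdot X_{n-1}$ is constant on $\mathcal F(R)$. Hence the VFE is the flow of a linear combination of $\tau_{n-1}$ and $\tau_n$.

### 2.2. Periodic Flows

Define real functionals

$$\ell_j(A)=\frac1{2\pi i}\oint_{C_j}\frac{A(s)\,ds}{s^2\zeta(s)},\qquad \ell=\sum_j k_j\ell_j,\quad k\in\mathbb Z^n .$$

For such $\ell$, system (2) becomes $\dot\gamma=B'(0)$, $\dot X=B\times X$, where

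$$B(\lambda)=\sum_j\frac{k_j\lambda}{2\pi i}\oint_{C_j}\frac{X(s)\,ds}{s\,\zeta(s)(s-\lambda)}.\tag{4}$$

**Lemma 2.1.** *The flow of $\ell$ has period $2\pi$. So does every solution of $\dot v=B(\lambda)\times v$, for $\lambda$ off the contours or $\lambda=\infty$.*

*Proof.* Let $G(u;\lambda)\in SO(3,\mathbb C)$ be the fundamental solution of $\dot v=B\times v$, so that $X(u)=G(u)X(0)$. On $C_j$, the inner and outer boundary values satisfy $B_+-B_-=k_jX/\zeta$. Therefore $G_-^{-1}G_+$ is the rotation through the angle $k_ju$ about the complex unit vector $X(0)/\zeta$. This is the identity at $u=2\pi$.

So $G(2\pi;\cdot)$ is entire and bounded, and it equals $I$ because $B(0)=0$. Finally, $\partial_\lambda G(u;0)$ is the cross product with $\gamma(u)-\gamma(0)$, so $\gamma(2\pi)=\gamma(0)$. ∎

The *orbits* of the pair $(R,k)$ are the resulting closed curves $\gamma:\mathbb R/2\pi\mathbb Z\to\mathbb R^3$. We call $(R,k)$ *admissible* if every orbit is an embedding and $\ell(X)\cdot T\neq0$ on $\mathcal F(R)$. By connectedness, all orbits then have the same knot type. Replacing $k$ by $-k$ if necessary, we always assume $\ell(X)\cdot T>0$.

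### 2.3. Closure Conditions

Put $\mu_i=\ell(\lambda^i)$. If $\ell\ne0$, let $d\le n$ be the least index with $\mu_d\ne0$, and call $n-d$ the *defect* of the pair.

The pair is *closed* if its defect is zero. In that case $\ell=\mu_n\tau_n$, so the orbits are the filaments (3), parametrized at constant speed. This relation expresses the usual closure conditions [GS], and we take it as their definition. Thus a knot type is *carried in genus $n-1$* when it is the type of a closed admissible pair with $\deg R=2n$.

The next lemma is a nondegeneracy statement of the kind proved in [BK].

**Lemma 2.2.** *The map $R\mapsto(\mu_0,\dots,\mu_{d-1})$ is a submersion at $R$.*

*Proof.* Set
$$h(\lambda)=\sum_j\frac{k_j\lambda^2}{2\pi i}\oint_{C_j}\frac{ds}{s^2\zeta(s)(\lambda-s)} .$$
Then $h_--h_+=k_j/\zeta$ on $C_j$. Also $h=O(\lambda^2)$ at $0$, and $h\sim\mu_d\lambda^{1-d}$ at infinity. The function $H=Rh'+\frac12R'h=\zeta(\zeta h)'$ has no jumps, so it is a polynomial, of degree exactly $2n-d$.

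Suppose that $A$ is a real polynomial of degree less than $d$, and that the variation of $\ell(A)$ vanishes for every variation $\delta R$. This variation is
$$-\frac1{4\pi i}\sum_j\oint_{C_j}\frac{A\,\delta R}{s^2R}\,(h_--h_+)\,ds .$$
The term with $h_-$ is holomorphic outside the contours and is $O(s^{-2})$ at infinity, so it contributes nothing. The term with $h_+$ gives
$$\sum_{R(\lambda)=0}\frac{A\,H\,\delta R}{\lambda^2(R')^2}.$$
At the roots, $\delta R$ takes arbitrary conjugate-symmetric values. Hence $AH$ vanishes at all $2n$ roots. Since $\deg AH<2n$, we get $A=0$. ∎

## 3. Branch Points from Infinity

Fix an admissible pair $(R,k)$ and a number $c\in(-1,1)$. For $\epsilon>0$ small, $R^\sharp$ near $R$ and $c^\sharp$ near $c$, consider

$$\widetilde R(\lambda)=R^\sharp(\lambda)\,(1-2c^\sharp\epsilon\lambda+\epsilon^2\lambda^2).$$

Let $C$ be a symmetric contour closely surrounding the arc $\{e^{i\theta}:\cos\theta\ge c\}$. Outside $C$, let $\eta(\sigma)=(1-2c^\sharp\sigma+\sigma^2)^{1/2}$ with $\eta(0)=1$. Then $\eta\sim-\sigma$ at infinity, and near zero
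$$1/\eta=\sum_j P_j(c^\sharp)\sigma^j,$$
where the $P_j$ are the Legendre polynomials.

We take $\widetilde\zeta=\zeta^\sharp(\lambda)\eta(\epsilon\lambda)$, whose leading coefficient is $-\epsilon z^\sharp$. Write $\widetilde\ell$ for $\sum k_j\ell_j$ formed with $\widetilde\zeta$, and $\ell_*$ for the functional of the new contour $\epsilon^{-1}C$. Substituting $s=\sigma/\epsilon$ in $\ell_*$ and taking the residue at $\sigma=0$, we find

$$\begin{aligned}\widetilde\ell(\lambda^i)&=\mu_i(R^\sharp)+O(\epsilon), &&0\le i\le n,\\
\ell_*(\lambda^i)&=-\epsilon^{n+1-i}\big(P_{n+1-i}(c^\sharp)/z^\sharp+O(\epsilon)\big),\qquad &&0\le i\le n+1 .\end{aligned}\tag{5}$$

There is no residue at infinity in this range. The $O(\epsilon)$ terms are real analytic in $(R^\sharp,c^\sharp,\epsilon)$ at $\epsilon=0$.

For $\widetilde X\in\mathcal F(\widetilde R)$ write
$$\widetilde X=Y-\epsilon z^\sharp\lambda^{n+1}\widetilde T,\qquad \deg Y\le n,\qquad S=Y_n/z^\sharp .$$
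Here $\widetilde T$ is the unit vector of §2.1 for the new spectral curve.

**Lemma 3.1.** *There is an integer $f$, depending only on $(R,k,c)$, with the following property. If $(R^\sharp,c^\sharp,\epsilon)$ is close enough to $(R,c,0)$, then for all coprime $p\ge1$ and $q$, every orbit of $p\widetilde\ell+q\ell_*$ is embedded and is the $(p,q+pf)$-cable on the knot of $(R,k)$. Moreover, uniformly on $\mathcal F(\widetilde R)$,*

$$\widetilde T\cdot S=c+o(1),\qquad \widetilde\ell(\widetilde X)=\ell(Y)+o(1),\qquad \ell_*(\widetilde X)=\epsilon\,(\widetilde T-cS+o(1)).\tag{6}$$

*Proof.* The identity $|\widetilde X|^2=\widetilde R$ on $[0,1]$ shows that $Y$ is bounded. Comparing coefficients in $\widetilde X\cdot\widetilde X=\widetilde R$ gives $Y\cdot Y=R+o(1)$ and $\widetilde T\cdot S=c+o(1)$. The other two formulas in (6) follow from (5).

For the remaining assertion, it suffices to take any sequence $(R^\sharp,c^\sharp,\epsilon)\to(R,c,0)$ with points $\widetilde X\in\mathcal F(\widetilde R)$, and to prove it along a subsequence. So assume that $(Y,\widetilde T)$ converges.

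*Limiting flows.* In the variables $(\gamma,Y,\widetilde T)$, both vector fields converge uniformly on bounded sets. In the limit, $\widetilde\ell$ moves $(\gamma,Y)$ by the flow of $\ell$, and it moves $\widetilde T$ by $\dot{\widetilde T}=B(\infty)\times\widetilde T$.

On the new contour, $\widetilde X/\widetilde\zeta\to(S-\sigma\widetilde T)/\eta$. So the function (4) belonging to $\ell_*$ is $O(\epsilon)$ for bounded $\lambda$, and its value at infinity tends to
$$-\frac1{2\pi i}\oint_C\frac{S-\sigma\widetilde T}{\sigma\eta}\,d\sigma=S-\widetilde T .$$
In the limit, therefore, $\ell_*$ fixes $(\gamma,Y)$ and rotates $\widetilde T$ about $S$ at unit speed.

*An embedded torus.* Let $\Phi(u,\psi)\in\mathbb R^3$ be the position reached from $(0,\widetilde X)$ by following $\widetilde\ell$ for time $u$ and $\ell_*$ for time $\psi$. It is $2\pi$-periodic in both variables. It converges uniformly to an orbit $\gamma(u)$ of $(R,k)$.

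Put $b=\sqrt{1-c^2}$. Let $E_1(u)$ be the limit of $(\widetilde T-cS)/b$ along $\psi=0$, and let $E_2=S\times E_1$. Since $\gamma'\cdot S>0$, the map
$$(t,y)\mapsto\gamma(t)+y_1E_1(t)+y_2E_2(t)$$
gives positively oriented tubular coordinates around $\gamma$.

The flows commute, so the partial derivatives of $\Phi$ are given by (6). In these coordinates, uniformly,
$$(t,y)=(u,0)+o(1),\qquad \partial_u(t,y)=(1,0)+o(1),\qquad \epsilon^{-1}\partial_\psi(t,y)=\big(0,\,b(\cos\psi,\sin\psi)\big)+o(1).$$
Hence $(t,\psi)$ can replace $(u,\psi)$ as coordinates on the torus. At fixed $t$ we still have $\epsilon^{-1}\partial_\psi y=b(\cos\psi,\sin\psi)+o(1)$. Integrating,
$$y(t,\psi)=\bar y(t)+\epsilon b\,\big[(\sin\psi,-\cos\psi)+o(1)\big],$$
where $\bar y$ is the mean over $\psi$ and the error is $C^1$-small in $\psi$.

Every cross-section is thus a simple closed curve, so $\Phi$ is an embedding. Shrinking the error and then $\bar y$ to zero is an isotopy from $\Phi$ to the standard tube around $\gamma$.

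*The slope.* The circles $u=\text{const}$ are meridians. The circles $\psi=\text{const}$ link $\gamma$ a total of $f$ times, where $f$ is the linking number of the framing $E_1$.

By Lemma 2.1, this framing is closed for all initial data in the set $\{(Y,\widetilde T):Y\in\mathcal F(R),\ |\widetilde T|=1,\ \widetilde T\cdot S=c\}$. That set is connected, so $f$ does not depend on the data. The orbit of $p\widetilde\ell+q\ell_*$ is $u\mapsto\Phi(pu,qu)$, which is the stated cable. ∎

## 4. The Cabling Theorem

### 4.1. Restoring Closure

The orbits of an admissible pair need not be vortex filaments. The next theorem shows that this does not restrict their knot type.

**Theorem 4.1.** *The knot type of an admissible pair with $\deg R=2n$ and defect $D$ is carried in genus at most $n-1+D$.*

*Proof.* Suppose $D\ge1$, and put $d=n-D$. By induction, it suffices to find an admissible pair of degree $2n+2$ with the same knot type and smaller defect.

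Let $c$ be a zero of $P_D$. It is simple, it lies in $(-1,1)$, and $P_{D+1}(c)\ne0$. Put $q=\omega\epsilon^{-D-1}$, with $\omega$ real, and let $\widetilde\mu_i=(\widetilde\ell+q\ell_*)(\lambda^i)$. We impose the equations
$$\widetilde\mu_i=0\quad(0\le i\le d),\qquad \epsilon\widetilde\mu_{d+1}=0 .$$
By (5) they are analytic at $\epsilon=0$, where they read
$$\mu_i(R^\sharp)=0\quad(i<d),\qquad \mu_d(R^\sharp)-\frac{\omega P_{D+1}(c^\sharp)}{z^\sharp}=0,\qquad \frac{\omega P_D(c^\sharp)}{z^\sharp}=0 .$$

These are solved by $R^\sharp=R$, $c^\sharp=c$ and $\omega=z\mu_d/P_{D+1}(c)\neq0$. The Jacobian there is surjective: the first $d$ equations are independent in $R^\sharp$ by Lemma 2.2, the next is controlled by $\omega$, and the last by $c^\sharp$.

The implicit function theorem gives solutions that depend continuously on small $\epsilon$. Along them, $q$ is continuous and unbounded as $\epsilon\to0^+$. It is therefore an integer for arbitrarily small $\epsilon$.

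For such $\epsilon$, Lemma 3.1 with $p=1$ shows that all orbits of $\widetilde\ell+q\ell_*$ are embedded and have the original knot type. By (6),
$$(\widetilde\ell+q\ell_*)(\widetilde X)\cdot\widetilde T=\omega\epsilon^{-D}\big(1-c^2+o(1)\big)+O(1)\ne0 .$$
So the new pair is admissible. Its defect is at most $(n+1)-(d+2)=D-1$. ∎

Geometrically, each step replaces an orbit by a tight coil around it.

### 4.2. Cables of Arbitrary Slope

**Theorem 4.2.** *If a knot type is carried in genus $g$, then for all coprime $p\ge1$ and $q$, its $(p,q)$-cable is carried in genus at most $g+2$.*

*Proof.* Let $(R,k)$ be a closed admissible pair for the given knot, with $n=g+1$. Take $c^\sharp=c=\frac12$, let $f$ be as in Lemma 3.1, and consider the functional
$$\ell'=p\widetilde\ell+(q-pf)\ell_* .$$
By (5), $\ell'(\lambda^i)=p\mu_i(R^\sharp)+O(\epsilon)$ for $i<n$. By Lemma 2.2 we can choose $R^\sharp\to R$ so that these $n$ numbers vanish for all small $\epsilon$.

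Lemma 3.1 shows that every orbit of $\ell'$ is the $(p,q)$-cable. Since $\ell(Y)=\mu_nY_n$, formula (6) gives $\ell'(\widetilde X)\cdot\widetilde T\to p\mu_nz/2\ne0$. We have obtained an admissible pair of degree $2n+2$ and defect at most one. Now apply Theorem 4.1. ∎

The unknot is carried by $R=1+\lambda^2$ (§5.2), and every torus knot is carried in genus one (Theorem 5.3 with $K=1$). The bound $2K-1$ in the Introduction follows. In particular, the $(2,3)$-cable on the trefoil is carried in genus at most three.

## 5. Dominant Gaps

### 5.1. Separation of the Strands

Let $(R_0,k^0)$ be a closed admissible pair, with branch $\zeta_0$ and functional $\ell^0$. Then $\ell^0(Y)=LT$ on $\mathcal F(R_0)$ for some $L>0$. Choose distinct nonzero real numbers $\alpha_1,\dots,\alpha_K$ outside the closed domains $\overline{U_j}$. For small $\beta_i>0$ put

$$R=R_0\prod_{i=1}^K\big((\lambda-\alpha_i)^2+\beta_i^2\big),\qquad Q=\prod_{i=1}^K(\lambda-\alpha_i),$$

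with the branch for which $\zeta\to Q\zeta_0$ as $\beta\to0$. We allow $R_0$ and the $\alpha_i$ to vary with $\beta$, provided that they tend to the given values.

Let $\widehat\ell_i$ be the functional of a small fixed circle around $\alpha_i$. For fixed integers $N\ge2$ and $k_i$, set
$$\ell=N\ell^0+\sum_i k_i\widehat\ell_i,\qquad r_i=\frac{\beta_i}{\alpha_i^2},\qquad s_j=\sum_i r_i\Big|\sin\frac{\pi jk_i}N\Big| ,$$
where $\ell^0$ is now formed with $\zeta$.

Along an orbit $\gamma_0(t)$ of $(R_0,k^0)$, define the unit vectors $\nu_i(t)=Y(t;\alpha_i)/\zeta_0(\alpha_i)$. Let $\Pi_t$ be the orthogonal projection onto the normal plane, written in a Seifert frame.

Given a unit vector orthogonal to $\nu_i(0)$, transport it for time $t$ by $\dot v=B(\alpha_i)\times v$, with $B$ as in (4) for $(R_0,k^0)$. Then rotate it about $\nu_i(t)$ through the angle $\theta$, and call the result $\rho_i(t,\theta)$. By Lemma 2.1 it is $2\pi$-periodic in $t$.

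**Lemma 5.1.** *As $\beta\to0$, we have $\ell(X)\cdot T\to NL$ uniformly on $\mathcal F(R)$. For any sequence $\beta\to0$ and $X\in\mathcal F(R)$, there are a subsequence, an orbit $\gamma_0$ and vectors $\rho_i$ as above with the following property. Move $X$ by the flows $\widehat\ell_i$ for times $\psi_i$. The orbit of $\ell$ through the resulting point is a normal graph $y(t)$, $t\in\mathbb R/2\pi N\mathbb Z$, over $\gamma_0$, and*

$$y(t+2\pi j)-y(t)=\sum_i r_i\,\Pi_t\Big[\rho_i\Big(t,\theta_i+\frac{2\pi jk_i}N\Big)-\rho_i(t,\theta_i)\Big]+o(s_j),\qquad\theta_i=\psi_i+\frac{k_it}N,\tag{7}$$

*uniformly in $t$ and $\psi$.*

*Proof.* Write
$$\frac XQ=Y+\sum_i\frac{\beta_i\zeta_0(\alpha_i)\,\xi_i}{\lambda-\alpha_i},$$
with $Y$ a polynomial. Evaluating $X\cdot X=R$ at $\alpha_i$ gives $|\xi_i|\to1$, and hence $Y\cdot Y\to R_0$. Since $X(\alpha_i)\cdot X'(\alpha_i)=O(\beta_i^2)$, we also have $\xi_i\cdot Y(\alpha_i)\to0$. Pass to a subsequence along which $(Y,\xi)$ converges.

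The vector $\xi_i$ is a fixed multiple of $X(\alpha_i)$, so under each periodic flow it obeys $\dot\xi_i=B(\alpha_i)\times\xi_i$. In the limit, $\ell^0$ therefore moves $(\gamma,Y)$ by its original flow and transports $\xi_i$ as described above.

Near $\alpha_i$, the limit of $X/\zeta$ is the holomorphic function $Y/\zeta_0$. So the limit of (4) for $\widehat\ell_i$ is $Y/\zeta_0$ inside the circle and zero outside. The limiting flow rotates $\xi_i$ about $\nu_i$ at unit speed and fixes the other variables.

On the circle around $\alpha_i$ we have $Q/\zeta=G\,(1+O(\beta_i^2))$, where $G$ is holomorphic inside and tends to $1/\zeta_0$. Taking the residue at $\alpha_i$ gives
$$\widehat\ell_i(X)=r_i\,(\xi_i+o(1)).\tag{8}$$
The error is small relative to $r_i$, whatever the sizes of the other gaps. It follows that $\ell(X)\cdot T\to NL$, and that the orbit converges in $C^1$ to $\gamma_0(Nu)$. It is thus a graph with $y'=o(1)$.

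Let $\rho_i$ be the limit of $\xi_i\times\nu_i$, so that $\partial_\theta\rho_i$ is the limit of $\xi_i$. By Lemma 2.1, the point of the orbit at $u+2\pi j/N$ is reached from the point at $u$ by following each $\widehat\ell_i$ for time $2\pi jk_i/N$. Reduced modulo $2\pi$, this time has absolute value at most $\pi|\sin(\pi jk_i/N)|$.

Integrating (8), we see that the chord between these two points is the sum in (7), without $\Pi_t$, up to $o(s_j)$. Their $t$-coordinates differ by $2\pi j+O(s_j)$. Since $y'=o(1)$, formula (7) follows. ∎

### 5.2. Perturbing the Multiply-Covered Circle

Take $R_0=(\lambda-a)^2+1$ with $a$ near zero. Let its domain meet the real axis just to the right of $0$, and choose $\zeta_0(0)>0$. Let $\ell^0$ be the functional of this single contour.

At $a=0$ we have $z=-1$ and $Y=e-\lambda T$, with $e$ and $T$ orthonormal. Residues give
$$\ell^0(Y)=T,\qquad B=e-Y/\zeta_0 .\tag{9}$$
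So the orbit is a unit circle with axis $e$.

Fix distinct integers $m_1,\dots,m_K$ with $|m_i|>N$ and $\gcd(N,m_1,\dots,m_K)=1$. Put $k_i=N+m_i$.

**Proposition 5.2.** *For small $\beta$ there are analytic functions $a(\beta)$ and $\alpha_i(\beta)$ for which the pair is closed, with $a(0)=0$ and $\alpha_i(0)=\operatorname{sign}(m_i)\sqrt{(m_i/N)^2-1}$.*

*Proof.* Closure means that $\ell$ annihilates the polynomials of degree at most $K$. A basis for these is given by $Q$ and the polynomials $Q/(\lambda-\alpha_i)$. At $\beta=0$, residues give $\ell(Q)=-Na(1+a^2)^{-3/2}$. When also $a=0$, they give
$$\ell\Big(\frac Q{\lambda-\alpha_i}\Big)=\frac{N\zeta_0(\alpha_i)+m_i}{\alpha_i^2\zeta_0(\alpha_i)},\qquad \zeta_0(\alpha_i)=-\operatorname{sign}(\alpha_i)\sqrt{1+\alpha_i^2}.$$
These expressions vanish at the stated values. The Jacobian in $(a,\alpha)$ is triangular with nonzero diagonal, so the implicit function theorem applies. ∎

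We obtain spectral curves of genus $K$, in which the double points used in [CI] are opened to arbitrary small heights $\beta_i$.

The axis $\nu_i$ lies in the span of $T$ and $e$, and
$$\nu_i\cdot T=\kappa_i:=\sqrt{1-(N/m_i)^2}.$$
By (9), relative to the frame that turns with the circle, transport rotates $\rho_i$ about $\nu_i$ at speed $-1$. In the normal frame $(T\times e,-e)$, the right side of (7) is therefore, up to $o(s_j)$ and a choice of phases, the corresponding difference for the model

$$y_0=\sum_i r_i\,(\cos m_iu,\ \kappa_i\sin m_iu),\qquad t=Nu.\tag{10}$$

As $\psi_i$ varies, the $i$-th term of that difference runs once around the boundary of the filled ellipse
$$E_{ij}=2r_i\Big|\sin\frac{\pi jm_i}N\Big|\,\{y_1^2+y_2^2/\kappa_i^2\le1\}.$$
For $0<j<N$, let $\Theta_j$ be the least number $\Theta\ge0$ such that $\sum_{l\ne i}E_{lj}\subset\Theta E_{ij}$ for some $i$ with $E_{ij}\neq\{0\}$. The sum is the Minkowski sum. Such an index $i$ exists by the gcd condition.

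**Theorem 5.3.** *For each $\delta\in(0,1)$ there is $\beta_0>0$ such that the following hold whenever $0<\beta_i<\beta_0$ for all $i$.*

1. *If $\Theta_j\le1-\delta$ for every $j$, then the spectral curve carries the closed $N$-braid* (10).
2. *If $\Theta_j\ge1+\delta$ for some $j$, then some filament with this spectral curve has a double point.*

*Proof.* In both parts it suffices to argue along a subsequence of an arbitrary sequence $\beta\to0$.

(1) For all phases, the sum in (7) has norm at least $\delta$ times the inradius of the dominant ellipse. That inradius is at least a fixed multiple of $s_j$. The error in (7) is smaller, so the straight-line homotopy from $y$ to the model consists of braids. Changing the phases of the model is also an isotopy.

(2) Suppose that no filament has a double point. Fix $j$, and let $\Delta(\psi)$ be the left side of (7) at $t=0$, divided by $s_j$. This is a nowhere vanishing map from the $K$-torus to the plane.

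Along a subsequence, $E_{ij}/s_j\to E_i$, and $\Delta$ converges uniformly to $\sum_i e_i(\psi_i)$, where $e_i$ parametrizes $\partial E_i$ and $e_i(\psi_i+\pi)=-e_i(\psi_i)$. Choose $i$ with $E_i\ne\{0\}$, and put $\Sigma=\sum_{l\ne i}e_l$. We show that one of the ellipses contains the sum of the others.

Suppose first that some value of $\Sigma$ lies in the interior of $E_i$. Then $\Delta$ has nonzero winding number in $\psi_i$. This winding number is independent of the other phases, so no value of $\Sigma$ lies outside $E_i$. By convexity, $\sum_{l\ne i}E_l\subset E_i$.

Otherwise $\Sigma$ avoids the interior of $E_i$, and in particular it never vanishes. It changes sign when all its phases advance by $\pi$, so the sum of its winding numbers is odd. It therefore winds in some variable $\psi_l$.

For every value $w$ of the remaining terms of $\Sigma$, the curve $w+\partial E_l$ then surrounds $0$ and avoids the interior of $E_i$. Hence $E_i\subset w+E_l$. By symmetry and convexity, $E_l$ contains the sum of all the other ellipses.

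In either case $\limsup\Theta_j\le1$, which proves (2). ∎

When $\beta_1\gg\beta_2\gg\cdots$, the dominant gap at offset $j$ is the first one with $N\nmid jm_i$, and (10) is an iterated cable. This is the regime of [CI].

### 5.3. Examples of Hyperbolic Knots

Gaps of comparable size can dominate at different offsets in a way that no cable allows.

**Corollary 5.4.** *Infinitely many hyperbolic knots are carried in genus two.*

*Proof.* Take $N=5$, $m_1=5M+1$ and $m_2=5M+2$ with $M\ge2$, and let $r_1=r_2$. Then $\kappa_i>0.89$, while $\sin(\pi/5)/\sin(2\pi/5)<0.62$. So $\Theta_j<0.7$ for all $j$. The second gap dominates for $j=1,4$, and the first for $j=2,3$.

Dominance persists as the $\kappa_i$ increase to $1$. Thus the carried knot is the closure of
$$e^{5iMu}(e^{iu}+e^{2iu}).$$
This is the $5$-braid $\mathsf b$ traced by $e^{iu}+e^{2iu}$, followed by $M$ full twists.

In the pure braid $\mathsf b^5$, strands at offset $\pm1$ link twice and strands at offset $\pm2$ link once. No power of $\mathsf b$ is therefore a power of the full twist, so $\mathsf b$ is not periodic.

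The braid is also irreducible. Its permutation is a $5$-cycle, so the images of an innermost reducing curve would divide five punctures into equal groups of size $2$, $3$ or $4$. By the Nielsen–Thurston classification, $\mathsf b$ is pseudo-Anosov.

We now use two theorems of Thurston [Th]. First, the closure of a pseudo-Anosov braid, together with its axis, is a hyperbolic link. Second, all but finitely many Dehn fillings of one cusp are hyperbolic, with volumes converging from below to the volume of the link complement.

Our knots result from $-1/M$ surgery on the axis. So they are hyperbolic for large $M$, and infinitely many of them are distinct. ∎

By [IS], two is the least genus in which this can happen.

### 5.4. Epicycle Satellites

Call a pattern $\sum_{i=1}^K a_ie^{im_iu}$, with $a_i>0$ and base angle $t=Nu$, *dominated* if for each $0<j<N$ one of the numbers $a_i|\sin(\pi jm_i/N)|$ exceeds the sum of the others. Such a pattern is a closed $N$-braid. The integers $m_i$ are now arbitrary.

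**Theorem 5.5.** *If a knot type is carried in genus $g$, then its satellite with any dominated pattern of $K$ terms is carried in genus at most $2g+2K+1$.*

*Proof.* Apply §5.1 to a closed admissible pair for the given knot. As $\alpha_i\to+\infty$, we have $\nu_i\to T$ uniformly on $\mathcal F(R_0)$. For large distinct $\alpha_i$, the real-linear map $e^{i\theta}\mapsto\Pi_t\rho_i(t,\theta)$ is therefore as close as we like to a rotation $e^{i\chi_i(t)}$.

Here $\chi_i(t+2\pi)=\chi_i(t)+2\pi f_i$ for an integer $f_i$. By connectedness, $f_i$ does not depend on the initial data. Put $k_i=m_i-Nf_i$ and $r_i=\epsilon a_i$.

For small $\epsilon$, formula (7) and dominance show that every orbit is isotopic, through braids, to
$$\epsilon\sum_i a_ie^{i(k_iu+\chi_i(Nu))}.$$
Now deform each $\chi_i(t)$ linearly to $f_it$. This does not change the modulus of any term in a strand difference, so it is an isotopy to the given pattern.

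By Lemma 5.1 the pair is admissible. Its degree is $2n$ with $n=g+1+K$, and its defect is at most $n$. Theorem 4.1 completes the proof. ∎

### 5.5. Conclusions

The VFE is one of the flows (2), so it preserves $\mathcal F(R)$. Hence we have the following.

**Corollary 5.6.** *Let a knot be obtained from the unknot by finitely many cablings and dominated satellite operations. There is a nonsingular spectral curve all of whose finite-gap solutions of* (1) *are closed, embedded and of this knot type for all time.*

Not every knot is carried. The set $\mathcal F(R)$ contains a field $X$ with all coefficients in one plane, by the proof of Lemma 6.2. Let $\mathcal R$ be the half-turn about the normal to that plane. Then $(\mathcal R\gamma(-x),-\mathcal RX(-x))$ solves (3) with the same initial data as $(\gamma,X)$, when $\gamma(0)=0$. So carried knots are strongly invertible.

We do not determine the full class of carried knots. Nor do we claim stability under perturbations that open complex double points.

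## 6. Appendix: Commutativity and Connectedness

**Lemma 6.1.** *The flows* (2) *commute.*

*Proof.* Evaluations at real points span the functionals, so it suffices to compare the fields
$$V_s\gamma=X(s),\qquad V_sX(\lambda)=r(s,\lambda)\,X(s)\times X(\lambda),\qquad r(s,\lambda)=(\lambda^{-1}-s^{-1})^{-1}.$$
The expression $V_tV_s\gamma=r(t,s)X(t)\times X(s)$ is symmetric in $s$ and $t$. By the Jacobi identity, $[V_t,V_s]X(\lambda)$ is $(X(s)\times X(t))\times X(\lambda)$ multiplied by
$$r(s,\lambda)r(t,\lambda)-r(t,s)\big(r(s,\lambda)-r(t,\lambda)\big),$$
and this factor is zero. ∎

**Lemma 6.2.** *The set $\mathcal F(R)$ is nonempty, compact and connected.*

*Proof.* Compactness follows from $|X|^2=R$ on $[0,1]$.

Write $w^*(\lambda)=\overline{w(\bar\lambda)}$. Factor $R=ww^*$, with all zeros of $w$ in the lower half-plane. Choose the phase so that $w=w_1+iw_2$, where the real polynomials $w_1,w_2$ both have degree $n$. Then $(w_1,w_2,0)\in\mathcal F(R)$. Since $|w|>|w^*|$ in the upper half-plane, all zeros of $w_2$ are real.

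Given $X\in\mathcal F(R)$, rotate it so that $X_n$ is not vertical. Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$ and write $X=(b,a)$, so that $bb^*=R-a^2$. Put $a_t=(1-t)a+tw_1$ for $0\le t\le1$.

By convexity, $R-a_t^2$ is nonnegative on the real line and has degree exactly $2n$. Following its conjugate pairs of roots continuously, we obtain a path $b_t$ with $b_0=b$ and $b_tb_t^*=R-a_t^2$.

At $t=1$ we have $b_1b_1^*=w_2^2$, which forces $b_1=e^{i\varphi}w_2$. So every $X$ is joined within $\mathcal F(R)$ to $(w_2,w_1)$. ∎
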